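\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Poincar\'e duality for infinitesimal bialgebras]{Poincar\'e duality for infinitesimal anti-symmetric bialgebras}
\author{Claude}
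\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the algebraic Poincar\'e duality theorem of Cieliebak and Oancea from coFrobenius bialgebras to infinitesimal anti-symmetric bialgebras in graded Tate vector spaces. Every unital one has a canonical double which is a Tate Frobenius algebra, with no condition on the coproduct of the unit. This construction is compatible with BV operators, as conjectured by Latschev and Oancea. The biunital ones correspond bijectively to triangular decompositions of Tate Frobenius algebras. This determines how much of the duality holds on the bialgebra itself, and shows that a biunital infinitesimal anti-symmetric bialgebra need not be coFrobenius.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we prove three structure theorems for the infinitesimal anti-symmetric bialgebras of Cieliebak and Oancea~\cite{CO}, and we apply the first of them to loop space homology. Such a bialgebra is a graded Tate vector space $A$ with a product $\mu$, a coproduct $\lambda$, and a unit $\eta$ or a counit $\eps$. Reduced symplectic homology is a unital example. The Poincar\'e duality theorem~\cite[Theorem~5.9]{CO} concerns the smaller class of biunital coFrobenius bialgebras. It says that the pairing $p=\pm\eps\mu$ and the copairing $c=\pm\lambda\eta$ induce inverse isomorphisms of bialgebras $\vec p:A\to A^\vee$ and $\vec c:A^\vee\to A$. Our aim is to remove the coFrobenius hypothesis. We work over an arbitrary field, with a coproduct of arbitrary degree and in arbitrary dimension.

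The first theorem concerns \emph{unital} infinitesimal anti-symmetric bialgebras. We show that their axioms hold if and only if $A$ and its shifted dual $P$ are complementary subalgebras of a Tate Frobenius algebra $D(A)$, with $A$ unital and Lagrangian (Theorem~\ref{thm:double}). Thus every such $A$ fits into a canonical exact sequence
$$
0\longrightarrow A\longrightarrow D(A)\longrightarrow A^\vee\longrightarrow 0
$$
which Poincar\'e duality identifies with its dual (Corollary~\ref{cor:PD-unital}). This was known when $\lambda\eta=0$. The point in the general case is that $P$ must not be isotropic: the pairing on $P$ is given by $\lambda\eta$.

The second theorem concerns \emph{biunital} infinitesimal anti-symmetric bialgebras. We show that they are precisely the halves $A=B\oplus N_+$ of Tate Frobenius algebras with a triangular decomposition $N_-\oplus B\oplus N_+$ (Theorem~\ref{thm:triangular}). It follows that $\vec p$ and $\vec c$ always intertwine products and coproducts, that they satisfy
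$$
\vec p\,\vec c\,\vec p=\vec p,\qquad \vec c\,\vec p\,\vec c=\vec c,
$$
and that they restrict to inverse isomorphisms between coFrobenius retracts of $A$ and $A^\vee$ (Theorem~\ref{thm:PD}). It is asked in~\cite[\S4]{CO} whether every biunital infinitesimal anti-symmetric bialgebra is coFrobenius, and this is proved there under an extra assumption. The answer is negative, even in the commutative and cocommutative case. Every associative algebra occurs as $\ker\vec p$, so Theorem~\ref{thm:PD} cannot be strengthened to an isomorphism. The smallest counterexamples have dimension $2$ if $|\lambda|=|\mu|=0$, and dimension $3$ if $|\lambda|\ne|\mu|=0$ (Proposition~\ref{prop:counter}).

The third theorem concerns \emph{BV operators}. Latschev and Oancea proved that the double of an odd BV unital infinitesimal bialgebra with $\lambda\eta=0$ is an odd BV Frobenius algebra~\cite[Proposition~2.13]{LO}. They conjectured in~\cite[\S6]{LO} that the hypothesis $\lambda\eta=0$ is redundant. We prove this conjecture, together with a converse (Theorem~\ref{thm:BV}).

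Rabinowitz loop homology of a closed oriented manifold $M$ of dimension $n\ge3$ is known to be the double of reduced loop homology when $H^{n-1}(M)=0$, see~\cite[\S1]{CHO}. Combining our first theorem with the splitting theorem of~\cite{CHO,CO-red}, we remove the hypothesis on $H^{n-1}(M)$ (Corollary~\ref{cor:loop}). This is an isomorphism of Frobenius algebras. We do not prove that it respects the BV operators, see Remark~\ref{rmk:open}.

Doubles and Manin triples go back to Drinfeld~\cite{Dr}. Their associative version, with two isotropic subalgebras, is due to Zhelyabin~\cite{Zh}, Aguiar~\cite{Ag} and Bai~\cite{Bai}, and the graded case with $\lambda\eta=0$ is in~\cite[Appendix~A]{LO}. Products on the cone of a continuation map were constructed at chain level in~\cite{CO-cones}. That the unital infinitesimal relation on reduced loop homology derives from the Frobenius structure on Rabinowitz loop homology is pointed out in~\cite[\S1]{CHO}. The algebra $E\times\ol B$ used in~\S\ref{sec:PD} is modelled on the double $\mathfrak g\times\mathfrak h$ of a Borel subalgebra in Drinfeld's theory. The relation with $\lambda\eta=\eta\otimes\eta$ was introduced by Loday and Ronco~\cite{LR}.

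Conventions and definitions are collected in~\S\ref{sec:Tate}. The three theorems are proved in~\S\S\ref{sec:double}--\ref{sec:BV}. Loop homology is treated in~\S\ref{sec:loop}, and~\S\ref{sec:examples} contains the examples.

\section{Bialgebras in graded Tate vector spaces}\label{sec:Tate}

\subsection*{Tate vector spaces}
We fix a discrete field $\bk$ and use the language of~\cite[\S2]{CO}, see also~\cite{CO-Tate}. A Tate vector space is a complete linearly topologized vector space with an open linearly compact subspace. Such spaces are reflexive, the evaluation $V^\vee\times V\to\bk$ is continuous, and duality exchanges discrete and linearly compact spaces. In the graded case all topological notions are understood degreewise.

A product $A\otimes^*A\to A$ is the same as a continuous bilinear map. Duality exchanges $\otimes^*$ and $\otimes^!$, so coproducts $A\to A\otimes^!A$ correspond bijectively to products on $A^\vee$. Moreover, an element of $A\otimes^!A$ is determined by the values which the functionals $f\otimes g$ take on it.

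\begin{lemma}\label{lem:topology}
Let $X,Y,Z$ be Tate vector spaces.

(a) A continuous trilinear form $t$ on $X\times Y\times Z$ induces a continuous bilinear map $X\times Y\to Z^\vee$.

(b) If $\varphi:X\to Y$ is linear and $\alpha\varphi$ is continuous for all $\alpha\in Y^\vee$, then $\varphi$ is continuous.
\end{lemma}

\begin{proof}
(a) Fix $(x,y)$ and a linearly compact $K\subset Z$. We need $t(x',y',\cdot)-t(x,y,\cdot)$ to vanish on $K$ for $(x',y')$ near $(x,y)$. By continuity at $(x,y,0)$, this holds on some open subspace $O\subset Z$. Now $K$ is spanned by $K\cap O$ and finitely many vectors $z$, and each $t(\cdot,\cdot,z)$ is locally constant.

(b) Passing to an open subspace of $X$ and to a quotient of $Y$ by an open subspace, we may assume that $X$ is linearly compact and $Y$ is discrete. Then $\ker\varphi=\bigcap_\alpha\ker(\alpha\varphi)$ is closed. The quotient $W=X/\ker\varphi$ is linearly compact, and every linear functional on it is continuous. By reflexivity $W$ equals its algebraic double dual. Hence $\dim W<\infty$ and $\ker\varphi$ is open.
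\end{proof}

\subsection*{Conventions}
1. \emph{Degrees.} The structures in~\cite{CO} are invariant under shifts, so we always normalize $|\mu|=0$. We write $ab=\mu(a\otimes b)$, we also denote the unit by $1$, and we set
$$
\ell=|\lambda|,\qquad s=(-1)^\ell,\qquad c=\lambda\eta .
$$
Left and right multiplication by $a$ are denoted $L_a$ and $R_a$, and $\tau$ is the graded twist.

2. \emph{The shifted dual.} Let $P$ be the graded Tate vector space with $P_i=\Hom(A_{\ell-i},\bk)$. The letters $a,b$ denote elements of $A$, and $f,g,h$ denote elements of $P$.

3. \emph{Signs.} We use the ``even rules'' of~\cite[\S1.7]{DM}. Each homogeneous argument of a multilinear formula is multiplied by a formal graded commuting parameter of the opposite degree, and maps are extended over the parameters by the Koszul rule. Formulas therefore need to be stated and checked only for arguments of degree $0$. Then $L_a,R_a$ have degree $0$, while $f,g,h$ are functionals of degree $-\ell$. All remaining signs come from
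$$
(\varphi\otimes\psi)(\varphi'\otimes\psi')=(-1)^{|\psi||\varphi'|}\varphi\varphi'\otimes\psi\psi',\qquad (f\otimes g)\tau=s\,(g\otimes f).
$$

4. \emph{The dual product.} We equip $P$ with the degree $0$ product
$$
f*g=(g\otimes f)\lambda ,
$$
which is the shift of the product $s\lambda^\vee\tau$ on $A^\vee$. We have
\begin{equation}\label{eq:triple}
(f*g)*h=(h\otimes g\otimes f)(1\otimes\lambda)\lambda,\qquad
f*(g*h)=s(h\otimes g\otimes f)(\lambda\otimes1)\lambda .
\end{equation}
So $*$ is associative iff $\lambda$ is coassociative, meaning $(\lambda\otimes1)\lambda=s(1\otimes\lambda)\lambda$. It is commutative iff $\lambda$ is cocommutative, meaning $\tau\lambda=s\lambda$. It has the unit $e=s\eps$ iff $\eps$ is a counit, meaning $(\eps\otimes1)\lambda=1=s(1\otimes\eps)\lambda$.

\subsection*{Algebraic structures}
The next two definitions are~\cite[Definitions~3.1 and~3.9]{CO} for $|\mu|=0$, evaluated on $a\otimes b$.

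\begin{definition}\label{def:unital}
A \emph{unital infinitesimal anti-symmetric bialgebra} is a graded Tate vector space $A$ with an associative unital product and a coassociative coproduct such that the following hold.
\begin{itemize}
\item {\sc (unital infinitesimal relation)}
\begin{equation}\label{eq:UI}
\lambda(ab)=(1\otimes R_b)\lambda a+(L_a\otimes1)\lambda b-(L_a\otimes R_b)c .
\end{equation}
\item {\sc (unital anti-symmetry)}
\begin{equation}\label{eq:AS}
\begin{aligned}
&(1\otimes R_b)\tau\lambda a+s(R_a\otimes1)\lambda b-s(R_a\otimes R_b)c\\
&\qquad=\tau(1\otimes L_b)\lambda a+s(1\otimes L_a)\lambda b-\tau(L_a\otimes L_b)c .
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

Taking $a=b=1$ in~\eqref{eq:AS} gives $\tau c=sc$. If $A$ is commutative and cocommutative, then~\eqref{eq:AS} follows from~\eqref{eq:UI}, see~\cite[Remark~3.6]{CO}.

\begin{definition}\label{def:biunital}
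Such a bialgebra is \emph{biunital} if it has a counit $\eps$ and the pairing $p=s\eps\mu$ satisfies
\begin{align}
(L_a\otimes R_b)c&=(1\otimes p\otimes1)(\lambda a\otimes\lambda b),\label{eq:B1}\\
(R_a\otimes R_b)c&=s(1\otimes p\otimes1)(\tau\lambda a\otimes\lambda b),\label{eq:B2}\\
(L_a\otimes L_b)c&=s(1\otimes p\otimes1)(\lambda a\otimes\tau\lambda b).\label{eq:B3}
\end{align}
\end{definition}

The pairing and copairing induce $\vec p:A\to A^\vee$ and $\vec c:A^\vee\to A$. Viewed as degree $0$ maps between $A$ and $P$, we denote them by
$$
\rho:A\to P,\quad \rho a=p(a,\cdot),\qquad\qquad \gamma:P\to A,\quad\gamma f=(1\otimes f)c .
$$
As in~\cite[Theorem~5.9]{CO}, the \emph{dual structure} is
$$
A^\dagger=(A^\vee,\ s\lambda^\vee\tau,\ s\tau\mu^\vee,\ \eps^\vee,\ s\eta^\vee).
$$
We use the word ``intertwine'' with the signs of~\cite[Definition~5.5]{CO}. This notion is stable under composition.

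A \emph{Tate Frobenius algebra} is a graded Tate vector space $B$ with an associative unital product and a continuous pairing $\la\cdot,\cdot\ra$ of some degree $-\ell$. The pairing is required to be symmetric, invariant (that is, $\la xy,z\ra=\la x,yz\ra$), and perfect (that is, it induces a topological isomorphism $B\to B^\vee$). We write $\ol B$ for the same algebra with the opposite pairing.

\begin{theorem}[{Cieliebak--Oancea~\cite[Proposition~5.14 and Theorem~5.9]{CO}}]\label{thm:CO}
Tate Frobenius algebras are equivalent to biunital coFrobenius bialgebras with $|\mu|=0$, via $p=\la\cdot,\cdot\ra$. For such a bialgebra $B$, the maps $\vec p$ and $\vec c$ are inverse isomorphisms between $B$ and $B^\dagger$. \qed
\end{theorem}

In particular, the coFrobenius coproduct is the unique one for which $\rho:B\to(P,*)$ is an algebra isomorphism.

\section{The Drinfeld double}\label{sec:double}

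\begin{definition}\label{def:Manin}
A \emph{Manin triple} $(D,A,P)$ consists of a Tate Frobenius algebra $D$ and a topological direct sum decomposition $D=A\oplus P$ into graded subalgebras, such that $1\in A$ and $A^\perp=A$.
\end{definition}

In contrast to the classical notion, $P$ is not assumed to be isotropic. The isomorphism $D\to D^\vee$ maps $A$ onto its annihilator. It therefore identifies $P\simeq D/A$ with the shifted dual of $A$, which justifies the notation.

\begin{theorem}[The double]\label{thm:double}
Let $A$ be a graded Tate vector space with an associative unital product and a coproduct $\lambda$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is a unital infinitesimal anti-symmetric bialgebra.
\item[(ii)] $D=A\oplus P$ carries a Tate Frobenius algebra structure with unit $1\in A$, such that $A$ and $(P,*)$ are subalgebras, $\la a,b\ra=0$, and $\la f,a\ra=f(a)$.
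\end{enumerate}
The structure in (ii) is unique, and we denote it by $D(A)$. The assignment $A\mapsto(D(A),A,P)$ is a bijection between isomorphism classes of unital infinitesimal anti-symmetric bialgebras and of Manin triples.
\end{theorem}

\begin{proof}
\emph{Step 1: uniqueness.} Assume (ii). Invariance gives $\la f,g\ra=\la fg,1\ra$, so
\begin{equation}\label{eq:pairing}
\la a,b\ra=0,\qquad\la f,a\ra=\la a,f\ra=f(a),\qquad\la f,g\ra=(f*g)(1)=(g\otimes f)c .
\end{equation}
The form $t(x,y,z)=\la xy,z\ra$ is invariant under cyclic permutations, and
\begin{equation}\label{eq:t}
\begin{aligned}
t(a,b,a')&=0,& t(a,b,f)&=f(ab),\\
t(a,f,g)&=(f*g)(a),\qquad& t(f,g,h)&=(f*g*h)(1).
\end{aligned}
\end{equation}
These formulas determine the pairing and $t$, hence the product.

\emph{Step 2: construction.} Each of (i) and (ii) implies that $*$ is associative and that $\tau c=sc$, that is, $(f*g)(1)=(g*f)(1)$. We assume these two properties from now on.

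Define a symmetric pairing on $D$ by~\eqref{eq:pairing}. The induced map from $D$ to its shifted dual $P\oplus A$ is $a+f\mapsto(f,a+\gamma f)$. This is a topological isomorphism, so the pairing is perfect. The last expression in~\eqref{eq:t} is cyclically invariant, so~\eqref{eq:t} extends uniquely to a cyclically invariant continuous form $t$ on $D$. By Lemma~\ref{lem:topology}(a), the equation $\la xy,z\ra=t(x,y,z)$ defines a continuous product on $D$.

Comparing~\eqref{eq:pairing} with~\eqref{eq:t}, we see that this product extends those of $A$ and $P$. We also see that $t(1,x,y)=\la x,y\ra$, so $1$ is a two-sided unit. The pairing is invariant because $t$ is cyclic. It remains to show that the product is associative iff~\eqref{eq:UI} and~\eqref{eq:AS} hold.

\emph{Step 3: reduction to two cases.} Consider
$$
\alpha(x,y,z,w)=\la(xy)z-x(yz),w\ra=\la xy,zw\ra-\la yz,wx\ra .
$$
Since the pairing is symmetric, $\alpha(y,z,w,x)=-\alpha(x,y,z,w)$. Also, $\alpha$ vanishes if $x,y,z$ all lie in $A$ or all lie in $P$. By rotation it vanishes whenever three of its arguments lie in the same summand. Thus $D$ is associative iff
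\begin{equation}\label{eq:two}
\la ab,fg\ra=\la bf,ga\ra\qquad\text{and}\qquad\la af,bg\ra=\la fb,ga\ra .
\end{equation}

\emph{Step 4: the two cases.} Denote by $x^\flat\in P$ the $P$-component of $x\in D$, so that $x^\flat=\la x,\cdot\ra|_A$. Since $A$ is isotropic, $\la x-x^\flat,y-y^\flat\ra=0$, which reads
\begin{equation}\label{eq:key}
\la x,y\ra=\la x,y^\flat\ra+\la x^\flat,y\ra-\la x^\flat,y^\flat\ra .
\end{equation}
From~\eqref{eq:t} we obtain
\begin{equation}\label{eq:mixed}
\begin{aligned}
(af)^\flat&=fR_a,\qquad&\la af,g\ra&=(g\otimes f)\lambda a,\\
(fa)^\flat&=fL_a,&\la fa,g\ra&=(f\otimes g)\lambda a .
\end{aligned}
\end{equation}
Inserting~\eqref{eq:mixed} into~\eqref{eq:key} gives
\begin{align*}
\la bf,ga\ra&=(gL_a\otimes f)\lambda b+(g\otimes fR_b)\lambda a-(gL_a\otimes fR_b)c,\\
\la af,bg\ra&=(gR_b\otimes f)\lambda a+(fR_a\otimes g)\lambda b-(fR_a\otimes gR_b)c,\\
\la fb,ga\ra&=(f\otimes gL_a)\lambda b+(g\otimes fL_b)\lambda a-(gL_a\otimes fL_b)c .
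\end{align*}
The first line is $g\otimes f$ applied to the right hand side of~\eqref{eq:UI}, while $\la ab,fg\ra=(g\otimes f)\lambda(ab)$. The second and third lines are $s(f\otimes g)$ applied to the left and right hand sides of~\eqref{eq:AS}, respectively. So~\eqref{eq:two} is equivalent to~\eqref{eq:UI} and~\eqref{eq:AS}. This proves the equivalence of (i) and (ii).

Finally, the structure in (ii) is a Manin triple. Conversely, in a Manin triple the product of $P$ is dual to a unique coproduct on $A$, for which (ii) holds. By uniqueness, the two constructions are inverse to each other.
\end{proof}

\begin{corollary}[Poincar\'e duality, unital case]\label{cor:PD-unital}
For every unital infinitesimal anti-symmetric bialgebra $A$, the double $D(A)$ is a biunital coFrobenius bialgebra and there is an exact sequence
$$
0\longrightarrow A\stackrel\iota\longrightarrow D(A)\stackrel\pi\longrightarrow A^\vee\longrightarrow0,\qquad\pi=\iota^\vee\vec p_{D(A)} .
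$$
The map $\iota$ intertwines the products. The map $\pi$ intertwines the coproduct of $D(A)$ with $s\tau\mu^\vee$, and it has a multiplicative section. The isomorphism $D(A)\simeq D(A)^\dagger$ identifies the sequence with its dual.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:CO} to $D(A)$. Since $\iota$ is an algebra map of degree $0$, its dual intertwines the coproducts. The section is the inclusion of $P$. The last assertion is the equality $A^\perp=A$.
\end{proof}

\begin{example}\label{ex:Frob}
Let $B$ be a Tate Frobenius algebra. Then $B\times\ol B$, the diagonal, and $B\times0$ form a Manin triple. By Theorem~\ref{thm:CO}, the associated coproduct on $B$ is the coFrobenius one. Hence $D(B)=B\times\ol B$.
\end{example}

The following criterion for recognizing a double has no continuity hypothesis.

\begin{proposition}\label{prop:recognition}
Let $A$ be a unital infinitesimal anti-symmetric bialgebra and $E$ a Tate Frobenius algebra. Let $\iota:A\to E$ and $i:(P,*)\to E$ be linear multiplicative maps of degree $0$ such that
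$$
\iota1=1,\qquad\la\iota a,\iota b\ra=0,\qquad\la if,\iota a\ra=f(a),\qquad E=\iota A+iP .
$$
Then $\iota+i:D(A)\to E$ is a topological isomorphism of Tate Frobenius algebras.
\end{proposition}

\begin{proof}
The computation in Step~1 above shows that $\iota+i$ preserves the pairings and the trilinear forms. It is therefore injective, hence bijective, hence multiplicative. On both sides the continuous functionals are exactly those of the form $\la x,\cdot\ra$. So $\iota+i$ and its inverse are continuous by Lemma~\ref{lem:topology}(b).
\end{proof}

\section{Algebraic Poincar\'e duality}\label{sec:PD}

Let $A$ be a unital infinitesimal anti-symmetric bialgebra with a counit $\eps$, and let $D=D(A)$. The unit $e=s\eps$ of $P$ is an idempotent of $D$, and $p(a,b)=\la e,ab\ra$.

For $x\in D$ we define $x^\sharp\in A$ by $h(x^\sharp)=\la x,h\ra$ for all $h\in P$. Then
\begin{equation}\label{eq:sharp}
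x=(x^\sharp-\gamma x^\flat)+x^\flat ,
\end{equation}
and~\eqref{eq:mixed} gives
\begin{equation}\label{eq:sharp2}
(af)^\sharp=(1\otimes f)\lambda a,\qquad(fa)^\sharp=s(f\otimes1)\lambda a .
\end{equation}
In particular $(ea)^\sharp=(ae)^\sharp=a$. On the other hand, $(ea)^\flat=p(a,\cdot)$ and $(ae)^\flat=p(\cdot,a)$. So $e$ is central in $D$ iff $p$ is symmetric, and
\begin{equation}\label{eq:ea}
ea=(a-\gamma\rho a)+\rho a .
\end{equation}

\begin{lemma}\label{lem:biunital}
The bialgebra $A$ is biunital iff $p$ is symmetric and $\gamma\rho\gamma=\gamma$. In this case we also have $\rho\gamma\rho=\rho$ and
$$
eD=\ker\rho\oplus P .
$$
\end{lemma}

\begin{proof}
For $u,v\in A\otimes^!A$ of degree $\ell$, the Koszul rule gives
\begin{align*}
(g\otimes f)(1\otimes p\otimes1)(u\otimes v)&=p\,(g\otimes1\otimes1\otimes f)(u\otimes v)\\
&=p\bigl(s(g\otimes1)u,\ (1\otimes f)v\bigr).
\end{align*}
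Set $\beta(x,y)=\la x^\flat,y^\flat\ra-p(x^\sharp,y^\sharp)$. We apply $g\otimes f$ to \eqref{eq:B1}--\eqref{eq:B3} and use~\eqref{eq:mixed}, \eqref{eq:sharp2} and $(f\otimes1)\tau=1\otimes f$. The three relations become, in this order,
\begin{equation}\label{eq:beta}
\beta(ga,bf)=0,\qquad\beta(ag,bf)=0,\qquad\beta(ga,fb)=0 .
\end{equation}
For $f=g=e$ the second one reads $p(a,b)=\la eR_a,eR_b\ra$, so it forces $p$ to be symmetric.

Assume from now on that $p$ is symmetric. Then $eD$ is a two-sided ideal containing $P$. By~\eqref{eq:ea} we have $A\cap eD=\ker\rho$, so $eD=\ker\rho\oplus P$. For $x\in eD$, equation~\eqref{eq:sharp} now shows that $x^\sharp-\gamma x^\flat\in\ker\rho$, which is the radical of $p$. Hence
$$
\beta(x,y)=\beta(x^\flat,y^\flat)\qquad\text{for }x,y\in eD .
$$
All arguments in~\eqref{eq:beta} lie in $eD$, and for $a=b=1$ they range over all of $P$. So each of the three relations is equivalent to $\beta|_{P\times P}=0$. Since $\beta(f,g)=g(\gamma f)-g(\gamma\rho\gamma f)$, this means $\gamma\rho\gamma=\gamma$.

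Finally, $e$ is a central idempotent, so~\eqref{eq:key} gives
$$
p(a,b)=\la ea,eb\ra=2p(a,b)-\la\rho a,\rho b\ra .
$$
Thus $p(a,b)=\la\rho a,\rho b\ra=p(\gamma\rho a,b)$, that is, $\rho=\rho\gamma\rho$.
\end{proof}

\begin{remark}
The proof shows that axioms~\eqref{eq:B1} and~\eqref{eq:B3} follow from the other axioms in Definition~\ref{def:biunital}.
\end{remark}

\begin{definition}
A \emph{triangular decomposition} of a Tate Frobenius algebra $E$ is a topological direct sum decomposition $E=N_-\oplus B\oplus N_+$ into graded subalgebras such that
$$
1\in B,\qquad BN_\pm+N_\pm B\subset N_\pm,\qquad\la N_\pm,B\oplus N_\pm\ra=0 .
$$
\end{definition}

The pairing is then perfect on $B\times B$ and on $N_-\times N_+$. Hence $B$ is a Tate Frobenius algebra, and $B\oplus N_-$ is the shifted dual of $B\oplus N_+$. The projections $T_\pm:B\oplus N_\pm\to B$ are unital algebra maps.

\begin{theorem}[Structure theorem]\label{thm:triangular}
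(a) Given a triangular decomposition, the subalgebra $A=B\oplus N_+$ is a biunital infinitesimal anti-symmetric bialgebra, with counit $s\la1,\cdot\ra$ and coproduct
$$
(g\otimes f)\lambda a=\la fg,a\ra,\qquad f,g\in P=B\oplus N_- .
$$
Its double is $E\times\ol B$, and we have $\rho=T_+$ and $\gamma=T_-$.

(b) Every biunital infinitesimal anti-symmetric bialgebra arises in this way, from a triangular decomposition which is unique up to isomorphism.
\end{theorem}

\begin{proof}
(a) We embed $A$ and $P$ as subalgebras of $E\times\ol B$ by $a\mapsto(a,T_+a)$ and $f\mapsto(f,0)$. The image of $A$ contains the unit, and it is isotropic because $\la a,b\ra=\la T_+a,T_+b\ra$. The formula
$$
(n_-+b+n_+,\,b')=(b'+n_+,\,b')+(n_-+b-b',\,0)
$$
shows that the two images are topological complements. They are paired perfectly. By Theorem~\ref{thm:double}, $A$ is a unital infinitesimal anti-symmetric bialgebra with double $E\times\ol B$.

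The algebra $P$ has the unit $e=(1,0)$. So $\lambda$ has the stated counit, and $p$ is the restriction of the pairing of $E$. Thus $p$ is symmetric and $\rho=T_+$. Similarly, $\la f,g\ra=\la T_-f,g\ra$ gives $\gamma=T_-$. Hence $\gamma\rho\gamma=\gamma$, and Lemma~\ref{lem:biunital} applies.

(b) Let $A$ be biunital and set $N_+=\ker\rho$, $N_-=\ker\gamma$. By Lemma~\ref{lem:biunital}, the maps $\gamma\rho$ and $\rho\gamma$ are continuous projections. They give topological decompositions
$$
A=\im\gamma\oplus N_+,\qquad P=\im\rho\oplus N_- ,
$$
and $\rho$, $\gamma$ restrict to inverse isomorphisms between $\im\gamma$ and $B:=\im\rho$.

Since $e$ is a central idempotent, $E=eD$ is orthogonal to $(1-e)D$. It is therefore a Tate Frobenius algebra with unit $e$. By Lemma~\ref{lem:biunital},
$$
E=N_+\oplus P=N_-\oplus B\oplus N_+ .
$$
The map $j:A\to E$, $ja=ea$, is a unital algebra map. By~\eqref{eq:ea} it is the identity on $N_+$ and equals $\rho$ on $\im\gamma$. So it is a topological isomorphism onto $B\oplus N_+$. It follows that $B=jA\cap P$ is a subalgebra containing $e$.

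Since $\la ja,jb\ra=p(a,b)$, the space $N_+$ is the radical of the pairing restricted to the subalgebra $jA=B\oplus N_+$. By definition of $\gamma$, the space $N_-$ is the radical of the pairing restricted to the subalgebra $P=B\oplus N_-$. The radical of a symmetric invariant pairing is a two-sided ideal, so the decomposition is triangular. We have $\la f,ja\ra=\la ef,a\ra=f(a)$. Hence $j$ identifies the coproduct and counit of $A$ with those in (a).

For uniqueness, start from a triangular decomposition and form the bialgebra in (a). Its double is $E\times\ol B$ with $e=(1,0)$, so the construction just given returns the original decomposition.
\end{proof}

\begin{theorem}[Algebraic Poincar\'e duality]\label{thm:PD}
Let $A$ be a biunital infinitesimal anti-symmetric bialgebra.

(a) The maps $\vec p:A\to A^\dagger$ and $\vec c:A^\dagger\to A$ intertwine the products and the coproducts, and they preserve the units and the counits. They satisfy $\vec p\,\vec c\,\vec p=\vec p$ and $\vec c\,\vec p\,\vec c=\vec c$.

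(b) The subspaces $\im\vec c\subset A$ and $\im\vec p\subset A^\dagger$ are biunital coFrobenius bialgebras and retracts of $A$ and $A^\dagger$. The maps $\vec p$ and $\vec c$ restrict to inverse isomorphisms between them.

(c) The bialgebra $A$ is coFrobenius iff $\vec p$ is injective, iff $\vec c$ is injective.
\end{theorem}

\begin{proof}
Write $A=B\oplus N_+$ as in Theorem~\ref{thm:triangular}, and equip $B$ with its coFrobenius coproduct. By Theorem~\ref{thm:CO}, the pairing identifies $B$ with its shifted dual as an algebra.

The inclusion $I:B\to A$ and the projection $T=T_+:A\to B$ are unital algebra maps. Their transposes are $T_-:B\oplus N_-\to B$ and the inclusion $B\to B\oplus N_-$, which are again unital algebra maps. So $I$ and $T$ preserve all four operations, and $TI=1$. Since they have degree $0$, the maps $I^\vee:A^\dagger\to B^\dagger$ and $T^\vee:B^\dagger\to A^\dagger$ also preserve all four operations. It follows that $p=p_B(T\otimes T)$ and $c=(I\otimes I)c_B$, so that
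$$
\vec p=T^\vee\,\vec p_B\,T,\qquad\vec c=I\,\vec c_B\,I^\vee .
$$
Parts (a) and (b) now follow from Theorem~\ref{thm:CO} for $B$.

For (c), note that $N_+=\ker\vec p$ and $N_-=\ker\vec c$ are dual to each other. If they vanish, then $A=B$ is coFrobenius. The converse is part of Theorem~\ref{thm:CO}.
\end{proof}

\section{BV operators}\label{sec:BV}

In this section $A$ is a commutative and cocommutative unital infinitesimal anti-symmetric bialgebra with $\ell$ odd. Then the form $t$ in~\eqref{eq:t} is totally symmetric, so $D(A)$ is commutative. Let $\Delta:A\to A$ be continuous of degree $1$, and let $\sigma$ denote the cyclic permutation of three tensor factors.

\begin{definition}[{Latschev--Oancea~\cite[Definition~2.1]{LO}}]\label{def:BV}
The pair $(A,\Delta)$ is an \emph{odd BV unital infinitesimal bialgebra} if $\Delta^2=0$ and the following hold.
\begin{itemize}
\item {\sc (7-term relation for $\mu$)}
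\begin{equation}\label{eq:7mu}
\Delta\mu(\mu\otimes1)=\bigl[\mu(\Delta\mu\otimes1)-\mu(\mu\otimes1)(\Delta\otimes1\otimes1)\bigr](1+\sigma+\sigma^2).
\end{equation}
\item {\sc (7-term relation for $\lambda$)}
\begin{equation}\label{eq:7la}
(\lambda\otimes1)\lambda\Delta=-(1+\sigma+\sigma^2)\bigl[(\Delta\otimes1\otimes1)(\lambda\otimes1)\lambda+(\lambda\Delta\otimes1)\lambda\bigr].
\end{equation}
\item {\sc (11-term relation)}
\begin{equation}\label{eq:11}
\lambda\Delta\mu=\lambda\mu(\Delta\otimes1+1\otimes\Delta)-(\Delta\otimes1+1\otimes\Delta)\lambda\mu+\Theta_\Delta(1+\tau),
\end{equation}
where
\begin{align*}
\Theta_\Delta={}&(\mu\otimes1)(1\otimes\Delta\otimes1)(1\otimes\lambda)+(1\otimes\mu)(1\otimes\Delta\otimes1)(\lambda\otimes1)\\
&-(\mu\otimes\mu)(1\otimes1\otimes\Delta\otimes1)(1\otimes c\otimes1).
\end{align*}
\end{itemize}
\end{definition}

Graded vector spaces without topology are included as the discrete case. A \emph{BV operator} on a commutative algebra is a continuous map of degree $1$ and square zero which satisfies~\eqref{eq:7mu}. On a Tate Frobenius algebra we call it \emph{self-adjoint} if $p(\Delta\otimes1)=p(1\otimes\Delta)$.

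\begin{theorem}[The BV double]\label{thm:BV}
The pair $(A,\Delta)$ is an odd BV unital infinitesimal bialgebra iff $\Delta$ extends to a self-adjoint BV operator on $D(A)$ which preserves $P$. The extension is unique.

In this case $D(A)$ is an odd BV Frobenius algebra. That is, it is a commutative and cocommutative biunital coFrobenius bialgebra whose operations satisfy \eqref{eq:7mu}--\eqref{eq:11} and
\begin{equation}\label{eq:BVFrob}
(\Delta\otimes1)c=(1\otimes\Delta)c .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: removing the signs.} Let $\theta$ be a parameter of degree $-1$ and set $\delta=\theta\Delta$, an operator of degree $0$. We multiply the three relations on the left by $\theta$ and use $\theta\lambda=-\lambda\theta$. Then~\eqref{eq:7mu} becomes
\begin{equation}\label{eq:7d}
\delta(xyz)=\delta(xy)z+\delta(yz)x+\delta(zx)y-(\delta x)yz-(\delta y)zx-(\delta z)xy
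\end{equation}
for $x,y,z\in A$, and the other two relations become
\begin{gather}
(\lambda\otimes1)\lambda\delta=(1+\sigma+\sigma^2)\bigl[(\lambda\delta\otimes1)\lambda-(\delta\otimes1\otimes1)(\lambda\otimes1)\lambda\bigr],\label{eq:7lad}\\
\lambda\delta\mu+\Theta_\delta(1+\tau)-\lambda\mu(\delta\otimes1+1\otimes\delta)-(\delta\otimes1+1\otimes\delta)\lambda\mu=0 .\label{eq:11d}
\end{gather}
Here
\begin{equation}\label{eq:Theta}
\Theta_\delta(a\otimes b)=(L_a\delta\otimes1)\lambda b+(1\otimes L_b\delta)\lambda a-(L_a\otimes L_b\delta)c .
\end{equation}

\emph{Step 2: the extension.} A self-adjoint extension which preserves $P$ must be given by $\delta f=f\circ\delta$, and we define it by this formula. It has square zero iff $\Delta^2=0$ on $A$. It satisfies $\la\delta x,y\ra=\la x,\delta y\ra$ whenever $x$ or $y$ lies in $A$. By~\eqref{eq:pairing}, it does so for $x,y\in P$ iff~\eqref{eq:BVFrob} holds on $A$.

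As noted in~\cite{LO}, Definition~\ref{def:BV} implies~\eqref{eq:BVFrob}. Indeed, \eqref{eq:7d} for $x=y=z=1$ gives $\delta1=0$. Then~\eqref{eq:11d} on $1\otimes1$ gives $2(\delta\otimes1)c=(\delta\otimes1+1\otimes\delta)c$. So for both implications we may assume that $\delta$ is self-adjoint.

\emph{Step 3: a symmetric form.} Pairing the right hand side minus the left hand side of~\eqref{eq:7d} with $w\in D(A)$ gives
\begin{align*}
\Phi(x,y,z,w)={}&\la\delta(xy),zw\ra+\la\delta(yz),xw\ra+\la\delta(zx),yw\ra\\
&-\la\delta x,yzw\ra-\la\delta y,xzw\ra-\la\delta z,xyw\ra-\la\delta w,xyz\ra .
\end{align*}
This form is totally symmetric. Hence~\eqref{eq:7d} holds on $D(A)$ iff it holds on $A$, it holds on $P$, and $\Phi(a,b,f,g)=0$ for all $a,b,f,g$. The first condition is~\eqref{eq:7mu}.

For the second, apply $h\otimes g\otimes f$ to~\eqref{eq:7lad}. A cyclic permutation of three odd functionals produces no sign. By~\eqref{eq:triple} and its analogue
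$$
(h\otimes g\otimes f)(\lambda\delta\otimes1)\lambda=-f*\delta(g*h),
$$
we obtain minus the relation~\eqref{eq:7d} for $f,g,h$. So the second condition is~\eqref{eq:7la}.

For the third, apply~\eqref{eq:key} to $x=\delta(bf)$ and $y=ag$. We have $x^\flat=fL_b\delta$ and $y^\flat=gL_a$. Self-adjointness, \eqref{eq:mixed} and~\eqref{eq:Theta} give
\begin{align*}
\la\delta(bf),ag\ra&=(gL_a\delta\otimes f)\lambda b+(g\otimes fL_b\delta)\lambda a-(gL_a\otimes fL_b\delta)c\\
&=(g\otimes f)\Theta_\delta(a\otimes b).
\end{align*}
Exchanging $a$ and $b$ gives $\la\delta(af),bg\ra=(g\otimes f)\Theta_\delta(b\otimes a)$. The other five terms of $\Phi(a,b,f,g)$ add up to
$$
\bigl\la\delta(ab)-(\delta a)b-a(\delta b),\,fg\bigr\ra-\bigl\la ab,\,(\delta f)g+f(\delta g)\bigr\ra .
$$
Since $\la a,fg\ra=(g\otimes f)\lambda a$, we conclude that $\Phi(a,b,f,g)$ is $g\otimes f$ applied to the left hand side of~\eqref{eq:11d}, evaluated on $a\otimes b$. So the third condition is~\eqref{eq:11}. This proves the equivalence.

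\emph{Step 4: the relations on $D=D(A)$.} The coFrobenius coproduct of $D$ is cocommutative because $D$ is commutative. By Example~\ref{ex:Frob}, the double of $D$ is $D\times\ol D$. It carries the self-adjoint BV operator $\Delta\times\Delta$, which preserves the diagonal and $D\times0$. The equivalence just proved, applied to $D$, yields \eqref{eq:7mu}--\eqref{eq:11} on $D$. These imply~\eqref{eq:BVFrob} as in Step~2.
\end{proof}

\section{Rabinowitz loop homology}\label{sec:loop}

Let $M$ be a closed connected oriented manifold of dimension $n\ge3$, with free loop space $\Lambda$. Degree shifted reduced loop homology $A=\ol\HH_*\Lambda$ carries the loop product and an extension $\lambda$ of the loop coproduct, of degree $\ell=1-2n$. These make it a unital infinitesimal anti-symmetric bialgebra~\cite[Corollary~9.3]{CO}. If $H^{n-1}(M)\ne0$, the extension may depend on choices and $\lambda\eta$ is not known to vanish.

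Our only Floer theoretic input is the following result on degree shifted Rabinowitz loop homology $\wh\HH_*\Lambda$. It combines the Frobenius algebra theorem and parts (a) and (c) of the splitting theorem in~\cite[\S1]{CHO}. The splitting is constructed in~\cite[\S7]{CO-red}.

\begin{theorem}[Cieliebak--Hingston--Oancea]\label{thm:CHO}
The space $\wh\HH_*\Lambda$ is a Tate Frobenius algebra, with Poincar\'e duality isomorphism $-\vec p$. There is an exact sequence
$$
0\longrightarrow A\stackrel\iota\longrightarrow\wh\HH_*\Lambda\stackrel\pi\longrightarrow P\longrightarrow0
$$
in which $\iota$ is a unital ring map. The map $\pi$ has a section $i$ which is a ring map for the product dual to $\lambda$. Poincar\'e duality exchanges the two summands of this splitting with those of the cohomological one, so that $\la x,\iota a\ra=\pm(\pi x)(a)$. \qed
\end{theorem}

\begin{corollary}\label{cor:loop}
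For every closed connected oriented manifold of dimension at least $3$, and for a suitable overall sign of $\lambda$, there is a topological isomorphism of biunital coFrobenius bialgebras
$$
\wh\HH_*\Lambda\simeq D(\ol\HH_*\Lambda).
$$
\end{corollary}

\begin{proof}
Since $\pi\iota=0$, the image of $\iota$ is isotropic. Changing the sign of $i$ if necessary, we have $\la if,\iota a\ra=f(a)$. Changing the sign of $\lambda$ if necessary, $i$ is multiplicative for $*$. Now apply Proposition~\ref{prop:recognition} and Theorem~\ref{thm:CO}.
\end{proof}

\begin{remark}[on the BV operators]\label{rmk:open}
For $n\ge4$, reduced loop homology is an odd BV unital infinitesimal bialgebra and $\wh\HH_*\Lambda$ is an odd BV Frobenius algebra~\cite[Theorem~C]{LO}. By Theorem~\ref{thm:BV}, both sides in Corollary~\ref{cor:loop} then carry BV operators. A self-adjoint operator extending $\Delta$ agrees with the one from Theorem~\ref{thm:BV} iff it preserves $iP$. Whether the geometric BV operator does so is a question about the Floer theoretic splitting, which we leave open.
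\end{remark}

\section{Examples}\label{sec:examples}

We begin with the answer to the question in~\cite[\S4]{CO}.

\begin{proposition}\label{prop:counter}
(a) Let $N$ be a graded Tate vector space with an associative product of degree $0$, and let $\ell\in\Z$. There is a biunital infinitesimal anti-symmetric bialgebra
$$
A=\bk1\oplus N\oplus\bk v,\qquad|v|=\ell,\qquad vN=Nv=0,\qquad v^2=0,
$$
with $|\lambda|=\ell$ and $\ker\vec p=N$. It is commutative and cocommutative if $N$ is commutative.

(b) The smallest dimension of a biunital infinitesimal anti-symmetric bialgebra which is not coFrobenius is $2$ if $\ell=0$, and $3$ if $\ell\ne0$.
\end{proposition}

\begin{proof}
(a) Let $N'$ be the shifted dual of $N$. On $F=N\oplus N'$ consider the trivial extension product
$$
a\circ b=ab,\qquad a\circ f=fR_a,\qquad f\circ a=fL_a,\qquad f\circ g=0 .
$$
It is associative. The symmetric pairing with $\la f,a\ra=f(a)$ and with $N$, $N'$ isotropic is perfect and invariant. Define a product on $E=\bk1\oplus F\oplus\bk v$ with unit $1$ by
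$$
xy=x\circ y+v\la x,y\ra\quad(x,y\in F),\qquad vF=Fv=0,\qquad v^2=0 .
$$
It is associative because the pairing on $F$ is invariant. Taking the coefficient of $v$ in a product makes $E$ a Tate Frobenius algebra. The subspaces $N_-=N'$, $B=\bk1\oplus\bk v$ and $N_+=N$ form a triangular decomposition, so Theorem~\ref{thm:triangular}(a) applies. If $N$ is commutative, then so are $E$, $A$ and $P$.

(b) A counterexample has $N_+\ne0$ and $1\in B$, so its dimension is at least $2$. If the dimension is $2$, then $B=\bk1$, and perfectness of the pairing on $B$ forces $\ell=0$. Part (a) with $\dim N=1$ gives dimension $3$ for every $\ell$.

For dimension $2$, take $A=\bk[u]/(u^2-u)$ in degree $0$, with
$$
\lambda(1)=1\otimes1,\qquad\lambda(u)=u\otimes u,\qquad\eps(1)=\eps(u)=1 .
$$
This is commutative and cocommutative. Relation~\eqref{eq:UI} is automatic if $a=1$ or $b=1$, and for $a=b=u$ it reads $u\otimes u=u\otimes u+u\otimes u-u\otimes u$. Since $p=\eps\otimes\eps$, both sides of each of \eqref{eq:B1}--\eqref{eq:B3} equal $a\otimes b$. So $A$ is biunital, and $p$ has rank $1$.
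\end{proof}

\begin{example}[Wedge sums]
Let $X$ be a finite connected CW complex and $\ell\ge1$. Taking for $N$ the reduced cohomology of $X$, we see that the ring $H^*(X\vee S^\ell)$ underlies a commutative and cocommutative biunital infinitesimal anti-symmetric bialgebra. It is coFrobenius only if $X$ is $\bk$-acyclic.
\end{example}

\begin{example}[Matrices and polynomials]
The matrix algebra $M_m(\bk)$ with the trace pairing has its usual triangular decomposition. So the upper triangular matrices form a biunital infinitesimal anti-symmetric bialgebra, with $\lambda(E_{ij})=\sum_{i\le k\le j}E_{ik}\otimes E_{kj}$.

Similarly, take $E=\bk((x^{-1}))$ with the pairing given by the constant term of a product, and decompose it according to the sign of the exponent. This gives $\bk[x]$ with $\lambda(x^k)=\sum_{i=0}^kx^i\otimes x^{k-i}$, the basic example of Loday and Ronco~\cite{LR}.
\end{example}

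\begin{example}[The based loop space of the circle]
Let $D=\bk((U^{-1}))\times\bk((U))$, with the pairing given by the difference of the two constant terms of a product. The diagonal copy of $A=\bk[U,U^{-1}]$ and the subalgebra $P=\bk[[U^{-1}]]\times U\bk[[U]]$ make $D$ a Manin triple. The element of $P$ dual to $U^j$ is $(U^{-j},0)$ for $j\ge0$, and $(0,-U^{-j})$ for $j<0$. Multiplying these elements, we find
$$
\lambda(U^k)=\begin{cases}\sum_{i=0}^kU^i\otimes U^{k-i},&k\ge0,\\[2pt]-\sum_{i=k+1}^{-1}U^i\otimes U^{k-i},&k<0 .\end{cases}
$$
This is the coproduct $\lambda_+$ on $H_*\Omega S^1$ from~\cite[\S10]{CO}, for which $\lambda\eta=1\otimes1\ne0$. Its double $D$ is, as a topological ring, the based Rabinowitz loop homology of the circle described there.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ag} M.~Aguiar, \emph{On the associative analog of Lie bialgebras}, J. Algebra 244 (2001), 492--532.

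\bibitem{Bai} C.~Bai, \emph{Double constructions of Frobenius algebras, Connes cocycles and their duality}, J. Noncommut. Geom. 4 (2010), 475--530.

\bibitem{CHO} K.~Cieliebak, N.~Hingston and A.~Oancea, \emph{Poincar\'e duality for loop spaces}, arXiv:2008.13161.

\bibitem{CO-cones} K.~Cieliebak and A.~Oancea, \emph{Multiplicative structures on cones and duality}, arXiv:2008.13165.

\bibitem{CO-Tate} K.~Cieliebak and A.~Oancea, \emph{Rabinowitz Floer homology as a Tate vector space}, arXiv:2407.21741.

\bibitem{CO-red} K.~Cieliebak and A.~Oancea, \emph{Reduced symplectic homology and string topology}, Tunis. J. Math. 8 (2026); arXiv:2209.02972.

\bibitem{CO} K.~Cieliebak and A.~Oancea, \emph{Topological Frobenius algebras}, arXiv:2209.02979.

\bibitem{DM} P.~Deligne and J.~Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

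\bibitem{Dr} V.~G.~Drinfeld, \emph{Quantum groups}, in: Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{LO} J.~Latschev and A.~Oancea, \emph{BV bialgebra structures in Floer theory and string topology}, arXiv:2402.16794.

\bibitem{LR} J.-L.~Loday and M.~Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew. Math. 592 (2006), 123--155.

\bibitem{Zh} V.~N.~Zhelyabin, \emph{Jordan bialgebras and their relation to Lie bialgebras}, Algebra and Logic 36 (1997), 1--15.

\end{thebibliography}

\end{document}
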